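# A short proof of Bartholdi's coalgebraic rounding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi proved that, in a module coalgebra over a cocommutative Hopf algebra, almost-invariant subspaces can be replaced by almost-invariant subcoalgebras with no loss in the Følner constant. We give a short proof, over any field, by showing that the largest subspace of least expansion in a finite-dimensional subcoalgebra is already a subcoalgebra. The proof makes one extremal choice over a polynomial ring and uses its invariance under a shift of the variables and under the coproduct.

## 1. Introduction

Let $k$ be any field. Tensor products and dimensions are over $k$ unless indicated otherwise. Let $H$ be a cocommutative Hopf algebra with antipode $S$. It acts diagonally on tensor products of left $H$-modules. For subspaces $A$ of $H$ and $E$ of an $H$-module, $AE$ denotes the $k$-span of the elements $ae$ with $a\in A$ and $e\in E$.

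An *$H$-module coalgebra* is a coalgebra $M$, not necessarily cocommutative, with a left $H$-module structure satisfying
$$\Delta(hm)=\sum h_{(1)}m_{(1)}\otimes h_{(2)}m_{(2)},\qquad \varepsilon(hm)=\varepsilon(h)\varepsilon(m).$$
An $H$-module is *algebraically amenable* if, for every finite-dimensional $F\subseteq H$ and every $\eta>0$, it has a finite-dimensional subspace $E$ with $\dim(E+FE)<(1+\eta)\dim E$. A module coalgebra is *amenable* if $E$ can always be chosen to be a subcoalgebra.

The following is the main theorem of [2], in its full quantitative form [2, Theorem 1.1].

**Theorem 1 (Bartholdi).** *Let $M$ be an $H$-module coalgebra, $F\subseteq H$ a finite-dimensional subcoalgebra, and $E\subseteq M$ a nonzero finite-dimensional subspace. There is a nonzero finite-dimensional subcoalgebra $C\subseteq M$ with*
$$\frac{\dim(C+FC)}{\dim C}\le\frac{\dim(E+FE)}{\dim E}.$$
*Consequently, $M$ is amenable if and only if it is algebraically amenable.*

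### Previous work

For permutation modules of groups, the equivalence is due to Bartholdi [1]. Gromov [6, §3.6] treats that case by an ordering argument.

The only earlier proof of the general theorem that I know is the one in [2]. It attaches a one-parameter density filtration to each finite-dimensional subspace, and establishes a coarea formula and a comparison principle (Lemmas 1.2 and 1.3 there). Its main step transfers semistability through the action, by induction along a complete flag of subcoalgebras (Proposition 1.8). Such flags need not exist over $k$, so this step also requires tensor amplification, base change of semistability, and a splitting field (Lemmas 1.4–1.6). Averaging over the filtration then produces $C$. The sequel [3] uses the same method for tensor products and for graded Hopf superalgebras.

### What is new

We give a different proof that uses none of those six intermediate results. It involves no density filtration, averaging, flag of subcoalgebras, or splitting field. We prove the following statement directly.

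**Theorem 2.** *Let $M$ be an $H$-module coalgebra, and let $A\subseteq H$ and $0\ne G\subseteq M$ be finite-dimensional subcoalgebras. Among the nonzero subspaces $E\subseteq G$ minimizing $\dim AE/\dim E$, there is one that contains all the others, and it is a subcoalgebra.*

Theorem 2 is not stated in [2], although it can be extracted from the argument there. The contribution of this note is the proof.

Apart from linear algebra, we use only the fundamental theorem of coalgebras [9, Theorem 2.2.1]: every finite-dimensional subspace of a coalgebra lies in a finite-dimensional subcoalgebra.

*Proof of Theorem 1 from Theorem 2.* Take $A=k1+F$, and let $G$ be a finite-dimensional subcoalgebra containing $E$. The subcoalgebra given by Theorem 2 satisfies the inequality. Every finite-dimensional subspace of $H$ can be enlarged to a finite-dimensional subcoalgebra $F$, so algebraic amenability implies amenability. The converse is immediate. ∎

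The idea behind Theorem 2 is simple. If we regard the first tensor factor of $\Delta\colon M\to M\otimes M$ as a space of polynomial variables, then $\Delta$ becomes an endomorphism that commutes with $H$. The largest submodule of least expansion is canonical, so this endomorphism preserves it. If we use infinitely many copies of the variables, the submodule is also invariant under shifting the copies, and this forces it to be defined over $k$.

Two ingredients are classical. The largest minimizer, and its descent by uniqueness, are modelled on the maximal destabilizing subbundle of Harder and Narasimhan [7], whose theory also inspired [2]. The submodularity argument in Step 1 below is that of Hamidoune's isoperimetric method; see [4, 8] for linear versions.

## 2. Proof of Theorem 2

### Polynomial coefficients

Let $P$ be an $H$-module; for Theorem 2 we will take $P=M$. Put
$$R=\operatorname{Sym}\Bigl(\bigoplus_{i\in\mathbb Z}P\Bigr),$$
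and let $x_i\colon P\to R$ be the inclusion of the $i$-th copy. Thus $R$ is the polynomial ring in the variables $x_i(b)$, where $i\in\mathbb Z$ and $b$ runs through a basis of $P$. Let $K$ be its field of fractions.

Since $H$ is cocommutative, its diagonal action on tensor powers commutes with permutations of the factors. Hence $H$ acts on $R$, and the maps $x_i$ and the multiplication $R\otimes R\to R$ are $H$-linear. So is the *shift*, the algebra automorphism $\sigma$ of $R$ defined by $\sigma x_i=x_{i+1}$.

Let $N$ be an $H$-module, and let $H$ act diagonally on $R\otimes N$. For a subset $X\subseteq R\otimes N$, write $KX$ for its $K$-span in $K\otimes N$, and put
$$\operatorname{rk}X=\dim_K KX.$$
We do not need an action of $H$ on $K$.

Fix a finite-dimensional subcoalgebra $A\subseteq H$ and a nonzero finite-dimensional subspace $G\subseteq N$. Since $\Delta(A)\subseteq A\otimes A$,
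$$A(R\otimes E)\subseteq R\otimes AE\qquad\text{for every subspace }E\subseteq G. \tag{1}$$
Define
$$\lambda=\min\Bigl\{\frac{\operatorname{rk}AU}{\operatorname{rk}U}\;:\;U\text{ is a nonzero }R\text{-submodule of }R\otimes G\Bigr\}.$$
The minimum exists because $1\le\operatorname{rk}U\le\dim G$ and $\operatorname{rk}AU\le\dim AG$. Call an $R$-submodule $U\subseteq R\otimes G$ *optimal* if $\operatorname{rk}AU=\lambda\operatorname{rk}U$.

**Lemma 3.** *There is an optimal submodule $V$ containing all the others, and $KV=K\otimes C$ for a nonzero subspace $C\subseteq G$. The minimum of $\dim AE/\dim E$ over nonzero subspaces $E\subseteq G$ equals $\lambda$, and $C$ is the largest subspace attaining it.*

*Proof.* **Step 1: the largest optimal submodule.** Let $U$ and $U'$ be optimal. Clearing denominators gives $K(U\cap U')=KU\cap KU'$. We also have $A(U+U')=AU+AU'$ and $A(U\cap U')\subseteq AU\cap AU'$. Therefore
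$$
\begin{aligned}
\operatorname{rk}A(U+U')
&\le \operatorname{rk}AU+\operatorname{rk}AU'-\operatorname{rk}A(U\cap U')\\
&\le \lambda\bigl(\operatorname{rk}U+\operatorname{rk}U'-\operatorname{rk}(U\cap U')\bigr)
=\lambda\operatorname{rk}(U+U'),
\end{aligned}
$$
so $U+U'$ is optimal. Let $V\neq0$ be the sum of all optimal submodules. Both $\operatorname{rk}V$ and $\operatorname{rk}AV$ are finite, so both are attained by some finite subsum. Hence $V$ is optimal.

**Step 2: descent to $k$.** Extend $\sigma$ to $K$, and let it act on the first factor of $K\otimes N$. It preserves ranks, permutes the $R$-submodules of $R\otimes G$, and commutes with $H$ on $R\otimes N$. It therefore permutes the optimal submodules, so $\sigma V=V$ and $\sigma(AV)=AV$.

The fixed field of $\sigma$ is $k$. Indeed, a rational function involves only finitely many variables, and a large power of $\sigma$ moves these to a disjoint set of variables.

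Choose a $k$-basis of $G$, and consider the reduced row echelon basis of $KV\subseteq K\otimes G$. Applying $\sigma$ gives another reduced row echelon basis of $KV$. By uniqueness, all entries are fixed by $\sigma$, so they lie in $k$. The same argument applies to $K(AV)\subseteq K\otimes AG$. Thus there are subspaces $0\ne C\subseteq G$ and $D\subseteq AG$ with
$$KV=K\otimes C,\qquad K(AV)=K\otimes D,\qquad \dim D=\lambda\dim C.$$

**Step 3: $C$ is the largest minimizer.** Let $a\in A$ and $v\in V$. The antipode axiom gives
$$(1\otimes a)v=\sum\bigl(S(a_{(1)})\otimes1\bigr)(a_{(2)}v),$$
where $a_{(2)}$ acts diagonally and elements of $H\otimes H$ act factorwise. Since $A$ is a subcoalgebra, we may take every $a_{(2)}$ in $A$. Then
$$a_{(2)}v\in(R\otimes N)\cap(K\otimes D)=R\otimes D,$$
and hence $(1\otimes a)v\in R\otimes D$. The operator $1\otimes a$ is $K$-linear on $K\otimes N$, and $V$ spans $K\otimes C$, so $aC\subseteq D$. We conclude that
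$$\dim AC\le\dim D=\lambda\dim C.$$

On the other hand, for every subspace $E\subseteq G$, (1) gives
$$\dim AE\ge\operatorname{rk}A(R\otimes E)\ge\lambda\dim E.$$
If $\dim AE=\lambda\dim E$, then $R\otimes E$ is optimal. Hence $R\otimes E\subseteq V$, and so $E\subseteq C$. ∎

### The coproduct

*Proof of Theorem 2.* Apply Lemma 3 with $P=N=M$. We must show that $C$ is a subcoalgebra.

Let $\delta\colon M\to M\otimes M$ be either $\Delta$ or its opposite $m\mapsto\sum m_{(2)}\otimes m_{(1)}$. Both maps are $H$-linear: the first by the definition of a module coalgebra, and the second because $H$ is cocommutative. Define
$$T\colon R\otimes M\to R\otimes M,\qquad T(r\otimes m)=r\cdot(x_0\otimes\mathrm{id})\,\delta(m).$$
This map is $R$-linear, and it preserves $R\otimes G$ because $G$ is a subcoalgebra. It is $H$-linear because $\delta$, $x_0$ and the multiplication of $R$ are.

Since $T$ raises polynomial degree by one, $v+Tv$ has the same lowest-degree component as $v$. So $\mathrm{id}+T$ is injective. Its $K$-linear extension is then injective too, and it preserves all ranks. As $\mathrm{id}+T$ commutes with $A$, the submodule $(\mathrm{id}+T)V$ is optimal. It is therefore contained in $V$, which gives $TV\subseteq V$.

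Thus the $K$-linear extension of $T$ preserves $KV=K\otimes C$. For $c\in C$ this says that
$$(x_0\otimes\mathrm{id})\,\delta(c)\in K\otimes C.$$
Since $x_0$ is injective, $\delta(c)\in M\otimes C$. The two choices of $\delta$ together give
$$\Delta(C)\subseteq(M\otimes C)\cap(C\otimes M)=C\otimes C.\qquad∎$$

This completes the proofs of Theorems 1 and 2.

**Example.** Suppose that $H=k\Gamma$ is a group algebra, $M=kX$ for a $\Gamma$-set $X$, and $G=kY$ for a finite subset $Y\subseteq X$. On $R\otimes G$, the map $T$ is the diagonal matrix whose entries are the distinct variables $x_0(y)$, $y\in Y$. Its invariant subspaces are spanned by subsets of $Y$, which is how a Følner set appears.

It matters that we take the *largest* minimizer. If $\Gamma$ is finite and nontrivial and $A=G=k\Gamma$, then the line spanned by $\sum_{g\in\Gamma}g$ is a minimizer but not a subcoalgebra.

## 3. The quotient theorem by the same method

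This section is not needed for Theorem 1. Bartholdi also uses density filtrations, flags and splitting fields to prove his quotient theorem [2, Theorem 1.9] and its strengthening [3, Lemma 1.1]. Lemma 3 replaces them there as well.

**Proposition 4** (Bartholdi [3, Lemma 1.1]). *Let $P$ and $N$ be $H$-modules, and let $A\subseteq H$ be a finite-dimensional subcoalgebra. For every nonzero finite-dimensional subspace $E\subseteq P\otimes N$, there is a nonzero finite-dimensional subspace $C\subseteq N$ with*
$$\frac{\dim AC}{\dim C}\le\frac{\dim AE}{\dim E}.$$

*Proof.* After shrinking $E$, we may assume that $\mu=\dim AE/\dim E$ is the least such ratio among the nonzero subspaces of $E$. Form $R$ from $P$ as in Section 2, and put $X=R\otimes E$. By (1), $\operatorname{rk}AX\le\mu\operatorname{rk}X$. By Lemma 3, applied to $E\subseteq P\otimes N$, every $R$-submodule $U\subseteq X$ satisfies $\operatorname{rk}AU\ge\mu\operatorname{rk}U$.

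The map
$$\pi\colon R\otimes P\otimes N\to R\otimes N,\qquad r\otimes p\otimes n\mapsto r\,x_0(p)\otimes n,$$
is $R$-linear and $H$-linear, and it is injective on $1\otimes P\otimes N$. Put $Y=\pi(X)\ne0$ and $U=X\cap\ker\pi$. Since $\pi$ maps $AX$ onto $AY$ and kills $AU$, rank–nullity over $K$ gives
$$\operatorname{rk}AY\le\operatorname{rk}AX-\operatorname{rk}AU\le\mu(\operatorname{rk}X-\operatorname{rk}U)=\mu\operatorname{rk}Y.$$
Choose a finite-dimensional subspace $G\subseteq N$ with $E\subseteq P\otimes G$. Then $Y\subseteq R\otimes G$, so Lemma 3 applied to $G$ gives a nonzero subspace $C\subseteq G$ with $\dim AC\le\mu\dim C$. ∎

As in [2, 3], this has two consequences.

First, let $q\colon M\to Q$ be a counital morphism of $H$-module coalgebras, with $M$ amenable. The $H$-linear map $(\mathrm{id}\otimes q)\Delta\colon M\to M\otimes Q$ is injective, with left inverse $\mathrm{id}\otimes\varepsilon$. Hence $Q$ is algebraically amenable by Proposition 4, and amenable by Theorem 1.

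Second, suppose that $H$ is an amenable algebra in the sense of Elek [5], so that its left regular module is algebraically amenable. Let $N$ be an $H$-module and $0\ne n\in N$. The $H$-linear map
$$H\to H\otimes N,\qquad h\mapsto\sum h_{(1)}\otimes h_{(2)}n,$$
is injective, because composing it with $h\otimes n'\mapsto\sum h_{(1)}\otimes S(h_{(2)})n'$ gives $h\mapsto h\otimes n$. By Proposition 4, every nonzero $H$-module is algebraically amenable.
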